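\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathscr L}
\newcommand{\cD}{\mathscr D}
\newcommand{\cK}{\mathscr K}
\newcommand{\Dens}{\mathfrak P_+}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rD}{\mathrm D}
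\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Transport metrics and detailed balance]{Transport metrics, convex actions and detailed balance in dissipative quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Lindblad equations on a finite-dimensional $C^*$-algebra are gradient flows of the relative entropy with respect to a transport metric. Allowing arbitrary linear maps in place of derivations and arbitrary homogeneous operator-valued mobilities, we prove that GNS-detailed balance is necessary as well as sufficient, and that the Carlen--Maas metric is the only solution. In dimension at least four the necessity holds without homogeneity, while for a qubit it does not. We also give a necessary and sufficient condition for the existence of a gradient flow structure with jointly convex action. The generators that admit one lie strictly between the GNS-symmetric and the BKM-symmetric ones.
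\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The statement that a Markovian evolution is a gradient flow of the relative entropy has several meanings, depending on what is required of the metric. One may ask for
\begin{enumerate}
\item an arbitrary smooth Riemannian metric;
\item a metric whose action is jointly convex in the state and the velocity;
\item a transport metric, built from a gradient and a mobility.
\end{enumerate}
For irreducible finite Markov chains, each of these requirements singles out the reversible chains \cite{Ma11,Mie11,Die15}. In this paper we study (2) and (3) for quantum Markov semigroups, and we show that the three requirements then lead to three different classes.

Following \cite{CM14,Mie13}, Carlen and Maas \cite{CM17} and Mittnenzweig and Mielke \cite{MM17} constructed a transport metric for every ergodic generator that is symmetric for the Gelfand--Naimark--Segal (GNS) inner product. The construction was extended to skew-derivations in \cite[Theorem 7.7]{CM20}. The same paper shows that (1) requires symmetry for the Bogoliubov--Kubo--Mori (BKM) inner product \cite[Theorem 2.9]{CM20}, and it draws attention to the gap between the two conditions. Brooks and Maas \cite{BM} closed the gap for (1), by proving that BKM-symmetry is sufficient. Their metric is obtained from a power series and a partition of unity, and no convexity or transport structure is claimed for it. Yet these are the features on which the analysis of distances and curvature in \cite[Sections 9--11]{CM20} is based. For generators with Kubo--Martin--Schwinger symmetry, twisted derivations are available by work of Vernooij and Wirth \cite{VW}; see also \cite{JWW} for gradient structures in a bimodule setting. It is thus natural to ask whether a better choice of gradient and mobility carries the theory beyond GNS-symmetry.

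Our first result, Theorem \ref{thm:main}, shows that it does not. We consider metrics of the form used in \cite[Section 7]{CM20}, but the gradient may be any linear map that annihilates $\one$, and the mobility may be any continuous, positive, $1$-homogeneous operator-valued function. No Leibniz rule, no relation to the modular operator and no concavity is assumed. We prove that \emph{a Lindblad equation is the gradient flow of the relative entropy for such a metric if and only if its generator is GNS-symmetric, and that the metric is then unique}. This turns \cite[Theorem 7.7]{CM20} into an equivalence. The introduction of \cite{CM20} also asks whether different divergence forms of one generator give the same metric. For structures that are already assumed to consist of derivations with logarithmic means, independence of the choices is addressed in \cite{Wi22,MWZ}. Here the derivations and the logarithmic mean are part of the conclusion.

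The answer for (2) is different. Theorem \ref{thm:criterion} gives an explicit inequality that is equivalent to the existence of a jointly convex action, if Finsler metrics are admitted. With its help we find BKM-symmetric generators that have no convex action at all (Theorem \ref{thm:obstruction}). On the other hand, every BKM-symmetric generator acquires a smooth Riemannian metric with convex action and positive curvature once enough depolarizing noise is added (Theorem \ref{thm:existence}). For ergodic generators with a non-central invariant state we thus obtain
\begin{equation}\label{eq:chain}
\{\text{GNS}\}=\{\text{homogeneous transport metric}\}\subsetneq\{\text{convex action}\}\subsetneq\{\text{BKM}\}\ .
\end{equation}

Two points are left open. We do not know whether the criterion of Theorem \ref{thm:criterion} suffices for a convex action that is also Riemannian, although \eqref{eq:chain} holds with either reading. Moreover, we show that GNS-symmetry is necessary for non-homogeneous mobilities in dimension $n\geq4$, and that it is not necessary on $\M_2(\C)$, but we do not treat non-homogeneous mobilities for $n=3$.

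\subsection{Notation}

Throughout, $\cA=\bigoplus_\alpha B(H_\alpha)$ is a finite-dimensional $C^*$-algebra, acting on $\C^n=\bigoplus_\alpha H_\alpha$ with $n\geq2$. On $\M_n=\M_n(\C)$ we use the scalar product $\ip{X,Y}=\Tr[X^*Y]$ and its norm $\|\cdot\|$. We write $\cA_h$ for the self-adjoint elements, $\cA_0\subseteq\cA_h$ for those of trace zero, and $\Dens$ for the invertible density matrices in $\cA$. A \emph{frame} is an orthonormal basis $(e_i)$ of $\C^n$ in which each vector belongs to some $H_\alpha$. Its matrix units are $N_{ik}=\kb{e_i}{e_k}$.

We fix $\sigma\in\Dens$, with eigenvalues $\sigma_a$ and matrix units $E_{ab}$ in a frame that diagonalizes it. The relative entropy $\Ent_\sigma(\rho)=\Tr[\rho\,\xi_\rho]$ has differential
\[
\xi_\rho:=\log\rho-\log\sigma\ .
\]
The logarithmic mean is denoted by $\Lambda(x,y)=\int_0^1x^sy^{1-s}\dd s$.

A \emph{generator} is the generator $\cL$ of a semigroup of unital completely positive maps on $\cA$, and $\cL^\dagger$ is its adjoint for $\ip{\cdot,\cdot}$. It is \emph{ergodic} if its kernel is $\C\one$. It is \emph{GNS-symmetric}, respectively \emph{BKM-symmetric}, if it is self-adjoint for
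\[
\ip{A,B}_{\rm GNS}=\Tr[\sigma A^*B]\ ,\qquad\text{respectively}\qquad
\ip{A,B}_{\rm BKM}=\int_0^1\Tr[A^*\sigma^sB\sigma^{1-s}]\dd s\ .
\]
Either property implies $\cL^\dagger\sigma=0$. A GNS-symmetric generator commutes with $A\mapsto\sigma A\sigma^{-1}$ and is BKM-symmetric \cite[Lemma 2.1]{CM20}. An example is the depolarizing generator $\cD A=\Tr[\sigma A]\one-A$.

An \emph{Onsager form} is a family $\cK=(\cK_\rho)_{\rho\in\Dens}$ of symmetric bilinear forms on $\cA_h/\R\one$. We say that $\cK$ \emph{represents} $\cL$ if
\begin{equation}\label{eq:GF}
\cK_\rho(A,\xi_\rho)=-\Tr[\rho\,\cL A]\qquad\text{for all }\rho\in\Dens\ ,\ A\in\cA_h\ .
\end{equation}
If $\cK$ is positive definite, it is the dual of a Riemannian metric on $\Dens$, and \eqref{eq:GF} says that $\partial_t\rho=\cL^\dagger\rho$ is the gradient flow equation of $\Ent_\sigma$. Note that \eqref{eq:GF} is linear in the pair $(\cK,\cL)$.

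\section{Transport structures}

In this section we introduce the class of transport metrics and derive a formula in which the eigenvectors of the state, rather than the jump operators, are differentiated.

\subsection{Definition and examples}

By a \emph{bimodule} we mean a finite-dimensional Hilbert space with commuting unital left and right $*$-actions of $\cA$.

\begin{definition}[Transport structure]\label{def:transport}
A \emph{transport structure} consists of a bimodule $\cH$, a linear map $\partial:\cA\to\cH$ with $\partial\one=0$, and a continuous function $\Theta$ on $(0,\infty)^2$ whose values are positive definite operators on $\cH$ that commute with both actions. Its Onsager form at $\rho=\sum_i\lambda_iN_{ii}$ is
\begin{equation}\label{eq:K}
\cK_\rho(A,B)=\Re\sum_{i,k}\big\langle\partial A,\Theta(\lambda_i,\lambda_k)\,N_{ii}(\partial B)N_{kk}\big\rangle_\cH\ .
\end{equation}
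The structure is \emph{homogeneous} if $\Theta(tx,ty)=t\Theta(x,y)$ for all $t,x,y>0$.
\end{definition}

\begin{remark}
The metrics of \cite[Section 7]{CM20} correspond to $\cH=\bigoplus_jL^2(\mathcal B_j,\tau_j)$ with the actions $\ell_j$ and $r_j$, to $\partial=\nabla$, and to $\Theta=\bigoplus_j\theta_j$. Replacing $\Tr$ by another faithful trace multiplies densities by a central element. This only rescales $x$ and $y$ on each isotypic component of $\cH$, so it does not change the class. Nor does it help to let $\cH$ be infinite-dimensional, since $\Theta$ may be compressed to the sub-bimodule generated by $\partial\cA$. Thus Definition \ref{def:transport} also covers twisted derivations, and integrals such as $\Re\int_0^1\ip{\partial_sA,\rho^s(\partial_sB)\rho^{1-s}}\dd s$.
\end{remark}

\subsection{A normal form}

The spaces $\M_{\alpha\beta}=B(H_\beta,H_\alpha)\subseteq\M_n$ will be called \emph{blocks}. Let $\cV$ be the orthogonal complement in $\M_n$ of the centre of $\cA$. A \emph{block operator} is an operator on $\M_n$ that preserves each block, takes values in $\cV$, and vanishes on the centre. For $A\in\cA_h$, the map $\ad_A=[A,\cdot]$ is a self-adjoint block operator. We set
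\[
\Omega=\ad_{\log\sigma}\ ,\qquad JX=X^*\ ,\qquad\Herm G=\tfrac12(G+G^*)\ .
\]
Then $e^\Omega X=\sigma X\sigma^{-1}$ and $J\ad_AJ=-\ad_A$. For $\rho=\sum_i\lambda_iN_{ii}$ we have
\begin{equation}\label{eq:xiN}
[\xi_\rho,N_{ik}]=\big(\log(\lambda_i/\lambda_k)-\Omega\big)N_{ik}\ .
\end{equation}

\begin{lemma}[Normal form]\label{lem:normal}
Consider a transport structure with $\partial A=AV-VA$ for some $V\in\cH$. There is a continuous function $\theta$ on $(0,\infty)^2$, whose values are non-negative block operators, such that $\theta(y,x)=J\theta(x,y)J$ and
\begin{equation}\label{eq:normal}
\cK_\rho(A,B)=\sum_{i,k}\big\langle[A,N_{ik}],\theta(\lambda_i,\lambda_k)[B,N_{ik}]\big\rangle\ .
\end{equation}
If $\Theta$ is homogeneous, so is $\theta$. Conversely, if $\theta$ is any continuous function with values in the block operators that are positive definite on $\cV$, then the real part of the sum in \eqref{eq:normal} is the Onsager form of a transport structure.
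\end{lemma}

\begin{proof}
The irreducible bimodules are the blocks. Hence $\cH$ is a direct sum of blocks, $V=(V_j)_j$, and $\Theta$ acts as a scalar matrix $(\Theta_{jl})$ that couples only copies of the same block. Subtracting central elements, we may assume that $V_j\in\cV$. Since $\ip{N,[B,V_l]}=\ip{[B,N],V_l}$, formula \eqref{eq:K} reads
\[
\cK_\rho(A,B)=\Re\sum_{i,k}\sum_{j,l}\ip{V_j,[A,N_{ik}]}\,\Theta_{jl}(\lambda_i,\lambda_k)\,\ip{[B,N_{ik}],V_l}\ .
\]
This is the real part of the sum in \eqref{eq:normal} for the non-negative block operator $\theta_0=\sum_{j,l}\Theta_{jl}\kb{V_l}{V_j}$. Replacing $\theta_0(x,y)$ by $J\theta_0(y,x)J$ conjugates that sum, as one sees by interchanging $i$ and $k$. The average of these two functions is the desired $\theta$. For the converse, let $(V_j)$ be an orthonormal basis of $\cV$ whose elements lie in blocks, and put $\Theta_{jl}=\ip{V_l,\theta V_j}$.
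\end{proof}

\subsection{The metric associated with a generator}

Let $\cL$ be a generator. Define a self-adjoint operator $\widehat C$ on each block $\M_{\alpha\beta}$, and thereby on $\M_n$, by
\[
\big\langle\kb ef,\widehat C\,\kb{e'}{f'}\big\rangle=\big\langle e,\cL(\kb f{f'})e'\big\rangle\ ,\qquad e,e'\in H_\alpha\ ,\ f,f'\in H_\beta\ .
\]
Summation over a frame yields
\begin{equation}\label{eq:sum}
\sum_{i,k}\ip{aN_{ik}b,\widehat C(a'N_{ik}b')}=\Tr[a^*\cL(b^*b')a']\qquad\text{for }a,b,a',b'\in\cA\ .
\end{equation}
Let $C$ be the block operator obtained by compressing $\widehat C$ to $\cV$; this is the Kossakowski matrix of $\cL$. The same construction gives a non-negative operator when applied to $e^{t\cL}$, and it gives $0$ when applied to the identity map. Hence $C\geq0$. If $\cL$ commutes with the modular group of $\sigma$, then $C$ commutes with $\Omega$.

\begin{lemma}\label{lem:identity}
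Suppose that $\cL^\dagger\sigma=0$ and that $C$ commutes with $\Omega$. Put
\begin{equation}\label{eq:thetaL}
\theta_\cL(x,y)=\tfrac12\,C\,\Lambda(x,ye^\Omega)\ .
\end{equation}
Then, for all $A\in\cA_h$ and $\rho\in\Dens$,
\[
\sum_{i,k}\big\langle[A,N_{ik}],\theta_\cL(\lambda_i,\lambda_k)[\xi_\rho,N_{ik}]\big\rangle=-\tfrac12\Tr[\rho\,\cL A]-\tfrac12\Tr[\sigma A\,\cL(\rho\sigma^{-1})]\ .
\]
The right-hand side equals $-\Tr[\rho\,\cL A]$ for all $A$ and $\rho$ if and only if $\cL$ is GNS-symmetric.
\end{lemma}

\begin{proof}
By \eqref{eq:xiN},
\[
\Lambda(\lambda_i,\lambda_ke^\Omega)[\xi_\rho,N_{ik}]=(\lambda_i-\lambda_ke^\Omega)N_{ik}=\rho N_{ik}-\sigma N_{ik}\rho\sigma^{-1}\ .
\]
This vector lies in $\cV$, as does $[A,N_{ik}]$, so we may replace $C$ by $\widehat C$. By \eqref{eq:sum}, twice the sum equals
\[
\Tr[A\cL(\one)\rho]-\Tr[A\cL(\rho\sigma^{-1})\sigma]-\Tr[\cL(A)\rho]+\Tr[\cL(A\rho\sigma^{-1})\sigma]\ ,
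\]
in which the first and last terms vanish. With $B=\rho\sigma^{-1}$, the two remaining traces are $\ip{A,\cL B}_{\rm GNS}$ and $\ip{\cL A,B}_{\rm GNS}$. The last assertion follows, since such elements $B$ span $\cA$.
\end{proof}

Suppose now that $\cL$ is GNS-symmetric. Choose an orthonormal basis $(V_p)$ of $\cV$, with elements in blocks, such that $CV_p=c_pV_p$ and $\Omega V_p=\omega_pV_p$. Consider the homogeneous transport structure with $\partial A=([A,V_p])_{p:\,c_p>0}$ and diagonal mobility $\frac12c_p\Lambda(x,e^{\omega_p}y)$. Its Onsager form is
\begin{equation}\label{eq:KL}
\cK^\cL_\rho(A,B)=\frac12\Re\sum_pc_p\int_0^1e^{(1-s)\omega_p}\big\langle[A,V_p],\rho^s[B,V_p]\rho^{1-s}\big\rangle\dd s\ .
\end{equation}
This is the metric of \cite{CM17,MM17,CM20}. By the computation in Lemma \ref{lem:normal}, it is the real part of the sum in \eqref{eq:normal} with $\theta=\theta_\cL$. In particular, it does not depend on the basis, and Lemma \ref{lem:identity} recovers the known fact that it represents $\cL$.

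\section{The necessity of GNS-detailed balance}

We can now state the main result. Ergodicity is not required.

\begin{theorem}[Rigidity of transport metrics]\label{thm:main}
For a generator $\cL$ on $\cA$ and $\sigma\in\Dens$, the following assertions are equivalent:
\begin{enumerate}
\item $\cL$ is GNS-symmetric;
\item $\cL$ is represented by the Onsager form of a homogeneous transport structure.
\end{enumerate}
In this case, every Onsager form as in \emph{(2)} coincides with $\cK^\cL$. If $n\geq4$, the equivalence remains true when the word ``homogeneous'' is omitted.
\end{theorem}

The proof relies on two lemmas. The first shows that the Leibniz rule is forced by the behaviour of the entropy near the boundary of $\Dens$. We use a theorem of Johnson \cite{Jo96}: a bounded linear map $\partial$ from a $C^*$-algebra into a Banach bimodule that satisfies $\partial(A^2)=A(\partial A)+(\partial A)A$ for all $A$ is a derivation. The reduction to this theorem is a familiar step in the study of local derivations; cf.\ \cite{Jo01}.

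\begin{lemma}[Automatic Leibniz rule]\label{lem:Leibniz}
If the Onsager form of a transport structure represents $\cL$, then $\partial A=AV-VA$ for some $V\in\cH$.
\end{lemma}

\begin{proof}
Let $P\neq0,\one$ be a projection in $\cA$ and put $Q=\one-P$. For small $\eps>0$ consider $\rho=x_\eps P+\eps Q\in\Dens$, where $x_\eps\to1/\Tr P$ as $\eps\to0$. For $A=B$ all terms in \eqref{eq:K} are non-negative. Keeping those that belong to $P$ on both sides, we find $c>0$ such that
\[
c\,\big\|\log(\eps/x_\eps)\,P(\partial Q)P-P(\partial\log\sigma)P\big\|_\cH^2\leq\cK_\rho(\xi_\rho,\xi_\rho)=-\Tr[\rho\,\cL\xi_\rho]=O(|\log\eps|)\ .
\]
Hence $P(\partial Q)P=0$. Interchanging $P$ and $Q$ and using $\partial P=-\partial Q$, we also get $Q(\partial Q)Q=0$. Therefore $\partial Q=Q(\partial Q)+(\partial Q)Q$ for every projection $Q$.

It follows that the symmetric bilinear map
\[
F(A,B)=\partial(AB+BA)-A(\partial B)-(\partial A)B-B(\partial A)-(\partial B)A
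\]
satisfies $F(Q,Q)=0$ for all projections. If $Q$ and $Q'$ are orthogonal, applying this to $Q+Q'$ gives $F(Q,Q')=0$. By the spectral theorem $F(A,A)=0$ on $\cA_h$, and by polarization $F=0$. Johnson's theorem shows that $\partial$ is a derivation.

Finally, put $V=\int U^*\partial U\dd U$, using the Haar probability measure on the unitary group of $\cA$. The substitution $U\mapsto UW$ gives $V=W^*\partial W+W^*VW$ for every unitary $W\in\cA$, which is the claim.
\end{proof}

\begin{lemma}[Polarization]\label{lem:polar}
If a block operator $G$ satisfies $\ip{N_{ik},GN_{ik}}=0$ for all frames and all $i\neq k$, then $G=0$.
\end{lemma}

\begin{proof}
On $\M_{\alpha\beta}$ with $\alpha\neq\beta$, polarize $\ip{\kb ef,G\kb ef}=0$ in $e$ and then in $f$. On $\M_{\alpha\alpha}$ we may assume that $\dim H_\alpha\geq2$. Fix $N=\kb ef\neq0$ with $e\perp f$. For $g\in GL(H_\alpha)$, the matrix $gNg^{-1}$ is a multiple of an off-diagonal matrix unit of some frame. The function $(g,h)\mapsto\ip{gNg^{-1},G(hNh^{-1})}$ is antiholomorphic in $g$, holomorphic in $h$, and zero for $g=h$. It therefore vanishes identically. The matrices $gNg^{-1}$ span $\cV\cap\M_{\alpha\alpha}$, so the result follows.
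\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $(1)\Rightarrow(2)$ was shown after Lemma \ref{lem:identity}. Conversely, suppose that a transport structure represents $\cL$, and that it is homogeneous or $n\geq4$. Taking $\rho=\sigma$ in \eqref{eq:GF} gives $\cL^\dagger\sigma=0$. By Lemmas \ref{lem:Leibniz} and \ref{lem:normal}, $\cK$ has the form \eqref{eq:normal}. Put
\[
u(x,y)=\theta(x,y)\big(\log(x/y)-\Omega\big)\ ,\qquad\text{so that}\qquad u(y,x)=-Ju(x,y)J\ .
\]
In view of \eqref{eq:xiN}, the identity \eqref{eq:GF} becomes
\begin{equation}\label{eq:master}
\sum_{i,k}\big\langle N_{ik},\ad_Au(\lambda_i,\lambda_k)N_{ik}\big\rangle=-\sum_i\lambda_i\ip{e_i,(\cL A)e_i}
\end{equation}
for all frames, all $A\in\cA_h$, and all $\lambda\in(0,\infty)^n$ with $\sum_i\lambda_i=1$. For $i\neq k$, the terms $(i,k)$ and $(k,i)$ are complex conjugates. If $\theta$ is homogeneous, \eqref{eq:master} extends to all $\lambda\in(0,\infty)^n$.

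We write block operators as matrices in an orthonormal basis of $\cV$ consisting of eigenvectors of $\Omega$, with eigenvalues $\omega_p$. Setting $\omega_{pq}=\frac12(\omega_p+\omega_q)$, we have
\begin{align}
(\Herm u)_{pq}&=\theta_{pq}\,\big(\log(x/y)-\omega_{pq}\big)\ ,\label{eq:H1}\\
(\Herm\Omega u)_{pq}&=\theta_{pq}\,\big(\omega_{pq}\log(x/y)-\omega_p\omega_q\big)=\omega_{pq}(\Herm u)_{pq}+\tfrac14(\omega_p-\omega_q)^2\,\theta_{pq}\ .\label{eq:H2}
\end{align}

\emph{Step 1: testing with spectral projections of $\rho$.}
Fix a frame and put $r_{ik}=\ip{e_i,\cL(N_{kk})e_i}$. Then $\sum_kr_{ik}=0$, and $r_{ik}=\ip{N_{ik},CN_{ik}}$ for $i\neq k$. For $i\neq k$ define
\[
R_{ik}(x,y)=2\ip{N_{ik},\Herm u(x,y)N_{ik}}-xr_{ik}+yr_{ki}\ ,
\]
and note that $R_{ki}(y,x)=-R_{ik}(x,y)$. Since $[N_{mm},N_{ik}]=(\delta_{mi}-\delta_{mk})N_{ik}$, the choice $A=N_{mm}$ in \eqref{eq:master} gives
\begin{equation}\label{eq:flux}
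\sum_{k\neq m}R_{mk}(\lambda_m,\lambda_k)=0\ .
\end{equation}

\emph{Step 2: reduction to the homogeneous case.}
Suppose that $n\geq4$, and fix $\lambda_m=x$. The sum in \eqref{eq:flux} has at least three terms. So for distinct $k,l\neq m$ and $y+z<1-x$, the quantity $R_{mk}(x,y)+R_{ml}(x,z)$ depends on $(y,z)$ only through $y+z$. This is Pexider's equation, and its continuous solutions are affine. Hence $R_{mk}$ is affine in $y$ on the triangle $\triangle=\{x,y>0:x+y<1\}$. By antisymmetry it is affine in $x$ as well.

By Lemma \ref{lem:polar}, the functionals $G\mapsto\ip{N_{ik},GN_{ik}}$ span the dual of the space of block operators. Each entry of $\Herm u$ therefore has the form $a+bx+cy+dxy$ on $\triangle$. By \eqref{eq:H1} this polynomial vanishes on the segment $x=e^{\omega_{pq}}y$, so it equals $b(x-e^{\omega_{pq}}y)$. Using the continuity of $\theta$, we obtain $\theta_{pq}(x,y)=b\,\Lambda(x,e^{\omega_{pq}}y)$ on $\triangle$.

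Thus $\theta$ agrees on $\triangle$ with a homogeneous, real analytic function on $(0,\infty)^2$. If we replace $\theta$ by this function, \eqref{eq:master} remains valid whenever $\max_i\lambda_i<\frac12$. By scaling and analytic continuation in $\lambda$, it is then valid on $(0,\infty)^n$. From now on we may assume that $\theta$ is homogeneous.

\emph{Step 3: identification of the mobility.}
Now \eqref{eq:flux} holds for all $\lambda\in(0,\infty)^n$, so $R_{mk}(x,y)$ does not depend on $y$. By antisymmetry it is constant, and by homogeneity it is zero. Lemma \ref{lem:polar} yields
\[
2\Herm u(x,y)=xC-y\,JCJ\ .
\]
By \eqref{eq:H1}, the $(p,q)$-entry vanishes on the ray $x=e^{\omega_{pq}}y$, so it equals $C_{pq}(x-e^{\omega_{pq}}y)$. Hence
\begin{equation}\label{eq:thetapq}
\theta_{pq}(x,y)=\tfrac12C_{pq}\,\Lambda(x,e^{\omega_{pq}}y)\qquad\text{for all }x,y>0\ .
\end{equation}

\emph{Step 4: testing with $\log\sigma$.}
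Take $A=\log\sigma$ in \eqref{eq:master} and apply $\partial_{\lambda_i}\partial_{\lambda_k}$ with $i\neq k$. Only the terms $(i,k)$ and $(k,i)$ survive, and we find that $\ip{N_{ik},\partial_x\partial_y\Herm(\Omega u)N_{ik}}=0$. By Lemma \ref{lem:polar}, $\partial_x\partial_y\Herm(\Omega u)=0$. Since $\Herm u$ is linear in $(x,y)$, it follows from \eqref{eq:H2} that
\[
(\omega_p-\omega_q)^2\,\partial_x\partial_y\theta_{pq}=0\ .
\]
But $\partial_x\partial_y\Lambda=\int_0^1s(1-s)x^{s-1}y^{-s}\dd s>0$. So \eqref{eq:thetapq} implies that $C_{pq}=0$ whenever $\omega_p\neq\omega_q$.

This shows that $C$ commutes with $\Omega$ and that $\theta=\theta_\cL$. Comparing \eqref{eq:master} with Lemma \ref{lem:identity}, we conclude that $\cL$ is GNS-symmetric. If the structure was homogeneous from the start, Step 2 is not needed, and $\theta=\theta_\cL$ gives $\cK=\cK^\cL$.
\end{proof}

The following example shows that homogeneity cannot be omitted for a qubit.

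\begin{example}\label{ex:qubit}
Let $\cA=\M_2$ and $\sigma_1\neq\sigma_2$, and define
\begin{equation}\label{eq:S}
S(A)=A_{12}E_{21}+A_{21}E_{12}\ .
\end{equation}
By Tietze's theorem there is a bounded continuous function $g$ on $(0,\infty)^2$ with $g(x,1-x)=1$ and $g(x,x)=2\Lambda(x,1-x)$ for $0<x<1$. The Kossakowski matrix of $\cD$ is the compression of $X\mapsto X\sigma$, so it is positive definite on $\cV$. For small $\eps>0$ it follows that $\cD+2\eps S$ is a generator, and that $\theta=\theta_\cD+\eps g\Lambda S$ is positive definite on $\cV$. By Lemma \ref{lem:normal}, $\theta$ defines a transport structure.

Consider the contribution of $g\Lambda S$ to \eqref{eq:normal}. The terms with $i\neq k$ have weight $\Lambda(\lambda_1,\lambda_2)$. The two scalar products with $i=k$ are equal, since $N_{11}+N_{22}=\one$, and their weights add up to $2\Lambda(\lambda_1,\lambda_2)$. The contribution is therefore $\Lambda(\lambda_1,\lambda_2)$ times the trace of the operator $\ad_AS\ad_B$. Evaluating this trace in the basis $(E_{ab})$, we obtain
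\[
\cK_\rho(A,B)=\cK^\cD_\rho(A,B)-2\eps\,\Lambda(\lambda_1,\lambda_2)\Tr[B\,S(A)]\ .
\]
The off-diagonal entries of $\Lambda(\lambda_1,\lambda_2)\xi_\rho$ are those of $\rho$. Hence $\cK$ represents $\cD+2\eps S$. This generator is not GNS-symmetric, because $S$ interchanges $E_{12}$ and $E_{21}$, whose GNS norms differ.
\end{example}

\section{Gradient flow structures with convex action}

In this section we drop all assumptions on the form of the metric and retain only the convexity of its action. We assume that $\cL$ is ergodic with $\cL^\dagger\sigma=0$, and we write
\[
v(\rho)=-\cL^\dagger\rho\ ,\qquad\cI(\rho)=\Tr[\xi_\rho\,v(\rho)]\ .
\]
The entropy production $\cI$ is non-negative \cite{Sp78}.

\begin{definition}[Convex action]
A \emph{convex action} for $\cL$ is a jointly convex function $\Psi:\Dens\times\cA_0\to[0,\infty)$ with the following properties:
\begin{enumerate}
\item $\Psi(\rho,tw)=t^2\Psi(\rho,w)$ for $t\in\R$, and $\Psi(\rho,w)>0$ for $w\neq0$;
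\item for every $\rho\in\Dens$, the element $2\xi_\rho$ is a subgradient of $\Psi(\rho,\cdot)$ at $v(\rho)$.
\end{enumerate}
\end{definition}

Property (2) is the gradient flow equation for the Finsler metric $\sqrt\Psi$. If $\cK$ is a positive definite Onsager form, its squared Riemannian norm is
\[
\Psi(\rho,w)=\sup_{A\in\cA_h}\big\{2\Tr[Aw]-\cK_\rho(A,A)\big\}\ .
\]
By Legendre duality, this is a convex action for $\cL$ if and only if $\cK$ represents $\cL$ and is \emph{concave}, in the sense that $\rho\mapsto\cK_\rho(A,A)$ is concave for every $A$. The form \eqref{eq:KL} is concave by Lieb's theorem \cite{Li73}. It is positive definite for ergodic $\cL$, since $\cK^\cL_\rho(A,A)=0$ forces $\partial A=0$, and hence $\cL A=0$ by \eqref{eq:GF}.

\subsection{A necessary and sufficient condition}

Let $\rD\log_\rho$ denote the derivative of the logarithm at $\rho$, and define
\begin{equation}\label{eq:T}
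T(\rho)=\rD\log_\rho(\cL^\dagger\rho)-\cL\xi_\rho\ \in\cA_h\ .
\end{equation}
Since $\rD\log_\rho$ is self-adjoint and maps $\rho$ to $\one$, we have $\Tr[\rho\,T(\rho)]=\cI(\rho)$.

\begin{theorem}[Characterization of convex actions]\label{thm:criterion}
The generator $\cL$ has a convex action if and only if, for all $\rho,\nu\in\Dens$,
\begin{equation}\label{eq:criterion}
T(\rho)\geq0\qquad\text{and}\qquad\big(\Tr[\xi_\rho\,\cL^\dagger\nu]\big)^2\leq\cI(\nu)\,\Tr[\nu\,T(\rho)]\ .
\end{equation}
In this case $\cL$ is BKM-symmetric.
\end{theorem}

\begin{proof}
Condition \eqref{eq:criterion} is equivalent to
\begin{equation}\label{eq:criterion2}
2t\Tr[\xi_\rho\,v(\nu)]-t^2\cI(\nu)\leq\Tr[\nu\,T(\rho)]\qquad\text{for all }t\in\R\ ,\ \rho,\nu\in\Dens\ .
\end{equation}

Let $\Psi$ be a convex action. Properties (1) and (2) give $\Psi(\nu,v(\nu))=\cI(\nu)$. Fix $\rho$ and put
\[
k(\nu)=\sup_{w\in\cA_0}\big\{2\Tr[\xi_\rho w]-\Psi(\nu,w)\big\}\ .
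\]
This function is concave and non-negative, and $k(\rho)=\cI(\rho)$ by (2). Being finite at an interior point, it is finite everywhere and has a supergradient at $\rho$. The choice $w=tv(\nu)$ shows that $k(\nu)$ dominates the left-hand side of \eqref{eq:criterion2}. In particular, $k$ dominates the smooth function $m(\nu)=2\Tr[\xi_\rho v(\nu)]-\cI(\nu)$, with equality at $\rho$. The supergradient must therefore be the derivative of $m$ at $\rho$, which is
\[
X\mapsto\Tr[\xi_\rho\,v(X)]-\Tr[\rD\log_\rho(X)\,v(\rho)]=\Tr[X\,T(\rho)]\ .
\]
We infer that $k(\nu)\leq\cI(\rho)+\Tr[(\nu-\rho)T(\rho)]=\Tr[\nu\,T(\rho)]$, which proves \eqref{eq:criterion2}.

Conversely, assume \eqref{eq:criterion} and define
\[
\Psi(\nu,w)=\sup_{\rho\in\Dens,\ t\in\R}\big\{2t\Tr[\xi_\rho w]-t^2\Tr[\nu\,T(\rho)]\big\}\ .
\]
As a supremum of affine functions, $\Psi$ is jointly convex. It is $2$-homogeneous in $w$ and vanishes at $w=0$. It is positive for $w\neq0$, because the $\xi_\rho$ exhaust $\cA_h/\R\one$. By \eqref{eq:criterion} we have $\Psi(\nu,v(\nu))\leq\cI(\nu)$, while the choice $\rho=\nu$, $t=1$ gives $\Psi(\nu,w)\geq2\Tr[\xi_\nu w]-\cI(\nu)$. These two bounds yield (2).

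To see that $\Psi$ is finite, note that $\cL^\dagger$ is invertible on $\cA_0$ by ergodicity. So any $w\in\cA_0$ equals $sv(\nu')$ for some $s\in\R$ and $\nu'\in\Dens$. Write $\nu=c\nu'+(1-c)\nu''$ with $0<c<1$ and $\nu''\in\Dens$. Then convexity gives $\Psi(\nu,w)\leq c\Psi(\nu',w/c)\leq s^2\cI(\nu')/c$.

Finally, $T\geq0$ and $T(\sigma)=0$ force the derivative of $T$ to vanish at $\sigma$. Thus $\rD\log_\sigma\circ\cL^\dagger=\cL\circ\rD\log_\sigma$ on $\cA_0$, and both sides annihilate $\sigma$. As the inverse of $\rD\log_\sigma$ is $A\mapsto\int_0^1\sigma^sA\sigma^{1-s}\dd s$, this is BKM-symmetry.
\end{proof}

\subsection{The insufficiency of BKM-detailed balance}

If $\sigma$ is central, the GNS and BKM inner products coincide. Otherwise, we may label the frame so that $E_{12}\in\cA$ and $\sigma_1\neq\sigma_2$. Consider then the generator with a single jump operator
\begin{equation}\label{eq:LV}
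\cL_VA=V^*AV-\tfrac12(V^*VA+AV^*V)\ ,\qquad V=\sqrt{\sigma_1}\,E_{12}+\sqrt{\sigma_2}\,E_{21}\ .
\end{equation}

\begin{theorem}[Non-existence of convex actions]\label{thm:obstruction}
Suppose that $\sigma$ is not central. For every $\gamma>0$ the generator $\cL_V+\gamma\cD$ is ergodic and BKM-symmetric, but not GNS-symmetric. For all sufficiently small $\gamma>0$ it has no convex action.
\end{theorem}

\begin{proof}
Write $\cL_V=\cL_0+\sqrt{\sigma_1\sigma_2}\,S$ with $S$ as in \eqref{eq:S}. On diagonal matrices, $\cL_0$ acts as the reversible Markov chain with rate $\sigma_2$ from $1$ to $2$ and rate $\sigma_1$ from $2$ to $1$. It multiplies each off-diagonal matrix unit in $\cA$ by a real number. The matrix units are orthogonal for both inner products, so $\cL_0$ is symmetric for both. The map $S$ interchanges $E_{12}$ and $E_{21}$, which have equal BKM norms and different GNS norms. This proves the symmetry statements. Ergodicity holds because $\cL_V$ is non-positive for the BKM inner product and $\cD$ is ergodic.

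The restriction of $V$ to its two-dimensional range is not normal. Let $e$ be a unit eigenvector of $V$ in this plane, and let $f\perp e$ be a unit vector in the same plane. Then $\ip{f,Ve}=0$ and $\ip{e,Vf}\neq0$. For $P=\kb ee$ it follows that
\[
\ip{f,\cL_V^\dagger(P)f}=|\ip{f,Ve}|^2=0\ ,\qquad\ip{f,\cL_V(P)f}=|\ip{e,Vf}|^2>0\ .
\]
The expression \eqref{eq:T} is invariant under scaling of $\rho$. Evaluating it for $\cL_V$ at $\rho=P+\eps(\one-P)$, we obtain
\[
\ip{f,T(\rho)f}=\ip{f,\cL_V^\dagger(\one)f}+|\ip{e,Vf}|^2\log\eps+\ip{f,\cL_V(\log\sigma)f}\ .
\]
Fix $\eps$ so small that this is negative. Since $T(\rho)$ depends linearly on the generator, \eqref{eq:criterion} fails for $\cL_V+\gamma\cD$ when $\gamma$ is small.
\end{proof}

\section{Construction of convex actions without GNS-detailed balance}

In this section we show that convexity of the action does not force GNS-symmetry, even for smooth Riemannian metrics.

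\begin{theorem}[Existence of concave Onsager forms]\label{thm:existence}
Let $\cL$ be a BKM-symmetric generator. For all sufficiently large $\gamma$, the generator $\cL+\gamma\cD$ is represented by a smooth, positive definite and concave Onsager form $\cK$. Moreover, in the associated Riemannian metric,
\begin{equation}\label{eq:Ric}
\Hess\Ent_\sigma(\rho)[A,A]\geq\frac\gamma2\,\cK_\rho(A,A)\qquad\text{for all }\rho\in\Dens\ ,\ A\in\cA_h\ .
\end{equation}
\end{theorem}

The constant in \eqref{eq:Ric} is the one obtained for the depolarizing channel in \cite[Theorem 10.6]{CM20}. The proof of the theorem combines three Onsager forms: a smooth one without sign, a strictly concave one for $\cD$, and an almost concave one near the boundary. Given $X\in\cA_0$, primes will denote derivatives along $t\mapsto\rho+tX$ at $t=0$.

The first lemma applies the solution formula for the second order tensor equation in \cite{BM} to a Taylor remainder.

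\begin{lemma}\label{lem:smooth}
Every BKM-symmetric generator $\cL$ is represented by a smooth, possibly indefinite, Onsager form.
\end{lemma}

\begin{proof}
The map $\rho\mapsto b=\xi_\rho$ is a diffeomorphism from $\Dens$ onto $\cA_h/\R\one$. The function $F(b;A)=-\Tr[\rho(b)\cL A]$ vanishes at $b=0$. Its derivative there is the symmetric form $F_1(B,A)=-\ip{B,\cL A}_{\rm BKM}$. By Taylor's formula,
\[
F(b;A)=F_1(b,A)+R_b(b,b;A)\ ,\qquad R_b=\int_0^1(1-s)\,\rD^2F(sb)\dd s\ ,
\]
where $R_b$ is symmetric in its first two arguments. The form
\[
\cK_\rho(A,B)=F_1(A,B)+R_b(b,A;B)+R_b(b,B;A)-R_b(A,B;b)
\]
is symmetric and satisfies $\cK_\rho(A,b)=F(b;A)$.
\end{proof}

\begin{lemma}[Strict concavity for the depolarizing generator]\label{lem:dep}
The generator $\cD$ is represented by a smooth, positive definite Onsager form $\cK^0$ with the following properties:
\begin{enumerate}
\item $\cK^0_\rho(A,A)''<0$ for all $\rho\in\Dens$ and all non-zero $A,X\in\cA_0$;
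\item there is $c>0$ such that $\cK^0_\rho(A,A)''\leq-c\,(\Tr[XA])^2$ for all $\rho\in\Dens$ and $A,X\in\cA_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the parallel sum $P:Q=(P^{-1}+Q^{-1})^{-1}$ of positive definite operators. It satisfies
\[
\ip{Y,(P:Q)Y}=\min_Z\big\{\ip{Z,PZ}+\ip{Y-Z,Q(Y-Z)}\big\}\ ,
\]
with minimizer $Z=(P+Q)^{-1}QY$; see \cite{AT75}. If $P$ and $Q$ depend affinely on $t$, differentiating the minimum twice gives
\begin{equation}\label{eq:parallel}
\ip{Y,(P:Q)Y}''=-2\,\big\|(P+Q)^{-1/2}\big(P'Z-Q'(Y-Z)\big)\big\|^2\ .
\end{equation}
The identity $x^sy^{1-s}=\frac{\sin\pi s}\pi\int_0^\infty(x:uy)\,u^{s-2}\dd u$ shows that, for any $a,b>0$,
\begin{equation}\label{eq:Lambda}
\Lambda(ax,by)=\int_0^\infty(x:uy)\,\mu_{a,b}(u)\dd u
\end{equation}
with a positive continuous density $\mu_{a,b}$. By Fatou's lemma, the second derivative of a smooth integral of concave functions is at most the integral of their second derivatives. We shall take $\cK^0=\frac12(\cK^{(1)}+\cK^{(2)})$, where both forms are smooth, non-negative and concave and represent $\cD$.

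Let $\cK^{(1)}$ be the form \eqref{eq:KL} for the depolarizing generator on $\M_n$, restricted to $\cA$. Writing $\mathsf L_\rho$ and $\mathsf R_\rho$ for left and right multiplication by $\rho$, it is given by
\[
\cK^{(1)}_\rho(A,A)=\frac12\sum_{a,b}\big\langle[A,E_{ab}],\Lambda(\sigma_b\mathsf L_\rho,\sigma_a\mathsf R_\rho)[A,E_{ab}]\big\rangle\ ;
\]
cf.\ \cite[Proposition 2.7]{CM20}. It is positive definite. Apply \eqref{eq:parallel} with $P=\mathsf L_\rho$, $Q=u\mathsf R_\rho$ and $Y=[A,E_{ab}]$. The minimizer $Z_u$ satisfies $\rho Z_u=u(Y-Z_u)\rho$, so that
\[
P'Z_u-Q'(Y-Z_u)=XZ_u-\rho Z_u\rho^{-1}X=\rho\,[\rho^{-1}X,Z_u]\ .
\]
Suppose that $\cK^{(1)}_\rho(A,A)''=0$ with $0\neq A\in\cA_0$. Then this commutator vanishes for all $u$, $a$ and $b$. Since $Z_u\to Y$ as $u\to\infty$, the matrix $\rho^{-1}X$ commutes with $[A,\M_n]$. This space contains $\kb ef$ whenever $e,f$ are eigenvectors of $A$ with distinct eigenvalues, so it generates $\M_n$. Thus $X$ is a multiple of $\rho$, and $X=0$. This proves (1).

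To define $\cK^{(2)}$, let $g_a$ be the eigenvectors of $\sigma$ and put
\[
q_\rho(A,B)=\Re\sum_a\ip{Ag_a,\Lambda(\rho,\sigma_a)Bg_a}\ ,\qquad\cK^{(2)}_\rho(A,A)=\min_{s\in\R}q_\rho(A-s\one,A-s\one)\ .
\]
Since $\Lambda(\rho,\sigma_a)\xi_\rho g_a=(\rho-\sigma)g_a$, we have $q_\rho(A,\xi_\rho)=\Tr[A(\rho-\sigma)]$. In particular $q_\rho(\one,\xi_\rho)=0$, and it follows that $\cK^{(2)}$ represents $\cD$.

Let $Y=A-s\one$ be the minimizer at $\rho$, and keep it fixed. The function $q_{\rho+tX}(Y,Y)$ dominates $\cK^{(2)}_{\rho+tX}(A,A)$, with equality at $t=0$. Using \eqref{eq:Lambda}, and \eqref{eq:parallel} with $P=\rho$ and $Q=u\one$, we obtain
\[
-\cK^{(2)}_\rho(A,A)''\geq-q_\rho(Y,Y)''\geq c_1\int_1^2\|X(\rho+u)^{-1}Y\|^2\dd u\ ,
\]
where $c_1>0$ depends only on $\sigma$. Now $\det(\rho+u)\,X(\rho+u)^{-1}Y$ is a polynomial in $u$ of degree at most $n-1$, in which $u^{n-1}$ has coefficient $XY$. Moreover, $\det(\rho+u)\leq3^n$ on $[1,2]$. As all norms on such polynomials are equivalent, the last integral is at least $c_2\|XY\|^2$, with $c_2>0$ depending only on $n$. Since $n\|XY\|^2\geq(\Tr[XY])^2=(\Tr[XA])^2$, this proves (2).
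\end{proof}

We put $\beta(\rho)=-\log\det\rho$. The sublevel sets of $\beta$ are compact in $\Dens$.

\begin{lemma}[Construction near the boundary]\label{lem:boundary}
Let $\cL$ be a generator. There exist $\eps,\beta_0,M>0$ and a smooth non-negative Onsager form $\cK^{\rm b}$, defined on $\{\beta>\beta_0\}$, which satisfies \eqref{eq:GF} for $\cD+\eps\cL$ on this set, and for which
\[
\cK^{\rm b}_\rho(A,A)''\leq M(\Tr[XA])^2\qquad\text{for all }A,X\in\cA_0\ .
\]
\end{lemma}

\begin{proof}
Let $d=\dim\cA$, and choose affinely independent $\nu_1,\dots,\nu_d\in\Dens$ with barycentre $\sigma$. Define affine functions $p_m$ with $\sum_mp_m=1$ by
\[
\sigma+\eps\cL^\dagger\rho=\sum_mp_m(\rho)\,\nu_m\ .
\]
Below, $\kappa>0$ and $M_1,M_2$ denote constants that are independent of $\rho$, $A$, $X$ and of small $\eps$. For small $\eps$ we have $\frac1{2d}\leq p_m\leq1$ and $|p_m'|\leq M_1\eps\|X\|$. Put
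\[
a_m(A)=\Tr[(\rho-\nu_m)A]\ ,\qquad h_m=a_m(\xi_\rho)\ .
\]
Since $h_m=-\Tr[\nu_m\log\rho]+O(1)$, we have $h_m\to\infty$ as $\beta\to\infty$. For large $\beta$ we may thus define
\[
\cK^{\rm b}_\rho(A,B)=\sum_m\frac{p_m\,a_m(A)\,a_m(B)}{h_m}\ .
\]
Then $\cK^{\rm b}_\rho(A,\xi_\rho)=\Tr[(\rho-\sigma-\eps\cL^\dagger\rho)A]$, which is \eqref{eq:GF} for $\cD+\eps\cL$.

To estimate derivatives we use the norm $\|X\|_\rho^2=\sum_{i,k}|X_{ik}|^2/(\lambda_i\lambda_k)$, where the entries are taken in an eigenbasis of $\rho$. Clearly $\|X\|\leq\|X\|_\rho$. Since $\Lambda(x,y)\geq\sqrt{xy}$, we also have $\|\rD\log_\rho X\|\leq\|X\|_\rho$. Since $\lambda|\log\lambda|\leq1$ on $(0,1]$, we have $|\Tr[X\log\rho]|\leq\sqrt n\,\|X\|_\rho$. Hence
\[
|h_m'|=\big|\Tr[X\xi_\rho]+\Tr[(\rho-\nu_m)\rD\log_\rho X]\big|\leq M_1\|X\|_\rho\ .
\]
By operator concavity of the logarithm, $-(\log\rho)''$ is a non-negative matrix, and its trace is $\beta''=\|X\|_\rho^2$. As $\Tr[\rho\log\rho]$ is convex and $\nu_m$ is invertible, it follows that
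\[
p_mh_m''\geq-p_m\Tr[\nu_m(\log\rho)'']\geq\kappa\|X\|_\rho^2\ .
\]

Fix $m$ and $A$, drop them from the notation, and assume that $h\geq1$. Put $z=a'=\Tr[XA]$ and $y=|a|\,\|X\|_\rho/h$. Then
\begin{align*}
\Big(\frac{pa^2}h\Big)''&=\frac{2pz^2+4p'az}h-\frac{2(p'a^2+2paz)h'}{h^2}+pa^2\Big(\frac{2(h')^2}{h^3}-\frac{h''}{h^2}\Big)\\
&\leq M_2\big(z^2+y|z|\big)+\Big(M_2\eps+\frac{M_2}h-\kappa\Big)y^2\ .
\end{align*}
Choose $\eps$ so small and $\beta_0$ so large that the last bracket is at most $-\kappa/2$ for all $m$ whenever $\beta>\beta_0$. Maximizing over $y$ bounds the right-hand side by a constant times $z^2$. Summation over $m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Take $\eps$, $\beta_0$ and $\cK^{\rm b}$ from Lemma \ref{lem:boundary}. By Lemma \ref{lem:smooth}, $\cD+\eps\cL$ is represented by a smooth form $\cK^{\rm s}$. Let $\chi$ be a smooth function of $\beta$ that equals $0$ for $\beta\leq\beta_0+1$ and $1$ for $\beta\geq\beta_0+2$. For $\eta>0$, the smooth form
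\[
\cK=\eps^{-1}\big(\chi\cK^{\rm b}+(1-\chi)\cK^{\rm s}+\eta\cK^0\big)
\]
represents $\cL_\gamma:=\cL+\gamma\cD$ with $\gamma=(1+\eta)/\eps$.

On $\{\beta>\beta_0+2\}$ this form is positive definite. It satisfies $\cK_\rho(A,A)''\leq0$ there as soon as $\eta c\geq M$, by Lemma \ref{lem:dep}(2) and Lemma \ref{lem:boundary}. On the compact set $\{\beta\leq\beta_0+2\}$, both $\cK^0_\rho(A,A)$ and $-\cK^0_\rho(A,A)''$ are bounded away from zero for unit vectors $A,X\in\cA_0$, by Lemma \ref{lem:dep}(1). The remaining terms and their second derivatives are bounded on this set. Hence $\cK$ is positive definite and concave on $\Dens$ for all large $\eta$.

It remains to prove \eqref{eq:Ric}. Along a geodesic with momentum $A$ we have $\Tr[\dot\rho B]=\cK_\rho(A,B)$ and $\Tr[\dot AX]=-\frac12\rD\cK_\rho[X](A,A)$. By \eqref{eq:GF}, the first derivative of the entropy is $-\Tr[\rho\,\cL_\gamma A]$. Differentiating once more, as in \cite[Proposition 7.16]{CM20}, we obtain
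\[
\Hess\Ent_\sigma(\rho)[A,A]=\gamma\cK_\rho(A,A)-\cK_\rho(A,\cL A)+\tfrac12\rD\cK_\rho[\cL_\gamma^\dagger\rho](A,A)\ .
\]
Write $\cL_\gamma^\dagger\rho=\gamma(\tilde\rho-\rho)$ with $\tilde\rho=\sigma+\gamma^{-1}\cL^\dagger\rho$. For large $\gamma$ we have $2\tilde\rho-\sigma\in\Dens$ for all $\rho$. Concavity and positivity then give
\[
\rD\cK_\rho[\tilde\rho-\rho]\geq\cK_{\tilde\rho}-\cK_\rho\geq\tfrac12\cK_\sigma-\cK_\rho\ .
\]
Similarly, $\cK_\rho\leq s^{-1}\cK_\sigma$, where $s$ is the smallest eigenvalue of $\sigma$.

Differentiating \eqref{eq:GF} at $\sigma$ shows that $\cK_\sigma(A,B)=-\ip{A,\cL_\gamma B}_{\rm BKM}$. Since $\cL$ commutes with $\cL_\gamma$, it is symmetric for $\cK_\sigma$. If $r$ denotes the spectral radius of $\cL$, the Cauchy--Schwarz inequality yields $|\cK_\rho(A,\cL A)|\leq rs^{-1}\cK_\sigma(A,A)$. Altogether,
\[
\Hess\Ent_\sigma(\rho)[A,A]\geq\frac\gamma2\,\cK_\rho(A,A)+\Big(\frac\gamma4-\frac rs\Big)\cK_\sigma(A,A)\ ,
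\]
which gives \eqref{eq:Ric} for $\gamma\geq4r/s$.
\end{proof}

A single family of generators now separates the three classes.

\begin{corollary}
If $\sigma$ is not central, then \eqref{eq:chain} holds for ergodic generators with invariant state $\sigma$. It also holds if the convex action is required to come from a smooth Riemannian metric.
\end{corollary}

\begin{proof}
The equality is Theorem \ref{thm:main}. The inclusions follow from the concavity of \eqref{eq:KL} and from Theorem \ref{thm:criterion}. The generators $\cL_V+\gamma\cD$, with $\cL_V$ as in \eqref{eq:LV}, are BKM-symmetric and not GNS-symmetric. They have a smooth Riemannian convex action for large $\gamma$ by Theorem \ref{thm:existence}, and no convex action for small $\gamma$ by Theorem \ref{thm:obstruction}.
\end{proof}

\end{document}
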